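# A short proof that parametrized universality of one-counter nets is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Boker, Hofman and Totzke proved that it is undecidable whether some initial counter value makes a one-counter net universal, and whether some bound on the counter does. We prove both theorems with one seven-state net and one correctness argument. The reduction separates accepting from rejecting two-counter machines, so it never has to consider a machine that runs forever. The second theorem comes from negating the weights of the same net.

## 1. Introduction

A *one-counter net* is a nondeterministic finite automaton whose transitions $q\xrightarrow{a,\;e}q'$ carry a letter $a$ and a weight $e\in\mathbb Z$. The weight of a path is the sum of the weights of its transitions. A *run from* $c\in\mathbb N$ is a path from the initial state along which the counter, starting at $c$ and adding each weight, never becomes negative. The run is *$b$-bounded* if the counter never exceeds $b$, and *accepting* if it ends in an accepting state. We consider two problems.

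* **Initial-value universality.** Given a net, is there a $c$ such that every word has an accepting run from $c$?
* **Bounded universality.** Given a net and $c$, is there a $b$ such that every word has a $b$-bounded accepting run from $c$?

**Theorem.** *Both problems are undecidable. This holds for nets with seven states, all accepting, and with $c=0$ in the second problem.*

### Previous work

Universality from a given $c$ is decidable and Ackermann-complete [7]. The undecidability of the two problems above is the main result of Almagor, Boker, Hofman and Totzke [1]. I know of no simpler proof than theirs, and later work [3] reuses their construction. Their complexity bounds for decidable subclasses are not treated here.

Their net reads purported computations of a two-counter machine, separated by a letter $\#$. It is universal for some $c$ exactly when the machine halts. It consists of a central state, four states that check counter tests, a copy of the machine's control graph, a timer and an accepting sink. For bounded universality they add one state to fill the counter and another to drain it, and give a second correctness proof.

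### What is new

1. **No timer and no sink.** The net of [1] must tolerate short correct prefixes of a computation while penalizing long ones. We only distinguish machines that halt and accept from machines that halt and reject. The net then needs to penalize just one thing, a complete accepting computation.
2. **One kind of error.** We treat the line number as a third coordinate. Every error, in the control flow or in a counter test, is then the failure of an inequality $f<k$. This removes the control graph, merges the five kinds of cheating in [1] into one, and makes the number of states constant.
3. **No second construction.** Our runs start at a value $b$ and stay in $[0,b]$. The reflection $c\mapsto b-c$ then gives the result for bounded universality.

Two ideas are inherited from [1], which builds on [2, 6]: tracking a counter or its negative to expose a false test, and repeating a computation to exhaust the net's counter. Discarding counter overflow is the "weak upper bound" of [4]. Reducing from an inseparable pair is a classical method.

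Sections 2–4 contain the whole proof. The only outside result they use is Minsky's simulation of Turing machines by two-counter machines. Section 5 recovers two side features of the reduction in [1]: weights in $\{-1,0,1\}$, and many-one hardness for the halting problem.

## 2. Two-counter machines

A *machine* has counters $x,y$ and finitely many lines, numbered $-1,0,1,\dots$. Each line has one of the following forms, where $z\in\{x,y\}$:

* `z := z+1; goto j`
* `if z = 0 goto j else (z := z-1; goto j')`
* `halt`

The machine starts at line $0$ with $x=y=0$. Line $-1$ is a `halt`. The machine *accepts* if it halts at line $-1$, and *rejects* if it halts at another line.

We use the following classical form of the halting argument.

**Fact.** *No decidable set of machines contains every rejecting machine and no accepting machine.*

*Proof.* By Minsky's simulation [8, Ch. 14], from a Turing machine $T$ one can compute a machine $M_T$ that accepts if $T$ accepts its own code, and rejects if $T$ rejects its own code. Suppose $S$ is a set as in the statement. Let $D$ be a Turing machine that accepts the code of $T$ if $M_T\in S$, and rejects it otherwise. Then $M_D$ accepts if $M_D\in S$, and rejects if $M_D\notin S$. Both cases contradict the choice of $S$. ∎

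Fix a machine $M$. Write a configuration as a vector $(p,x,y)\in\mathbb Z^3$, where $p$ is the line number. The initial configuration is the zero vector. Consider the six linear forms

$$F=\{p,\,-p,\;x,\,-x,\;y,\,-y\}.$$

An increment line gives one *rule*, and a conditional line gives two. Each rule $a$ adds a fixed vector $[a]$ to the configuration. It applies exactly when all its *guards* hold, and each guard is an inequality $f<k$ with $f\in F$ and $k\in\mathbb Z$. For a line $i$ that acts on $x$ the rules are as follows, and those for $y$ are analogous.

| rule $a$ | vector $[a]$ | guards |
|---|---|---|
| increment | $(j-i,\,1,\,0)$ | $p<i+1,\quad -p<1-i$ |
| zero branch | $(j-i,\,0,\,0)$ | $p<i+1,\quad -p<1-i,\quad x<1$ |
| decrement branch | $(j'-i,\,-1,\,0)$ | $p<i+1,\quad -p<1-i,\quad -x<0$ |

The first two guards just say $p=i$.

Let $\Delta$ be the set of rules. For $u\in\Delta^*$, let $[u]$ be the sum of the vectors of its letters, and let $f[u]$ be the value of the form $f$ at $[u]$. Call $u$ *legal* if, for every prefix $va$ of $u$ with $a\in\Delta$, the vector $[v]$ satisfies all guards of $a$. By induction on length, the legal words are exactly the finite prefixes of the sequence of rules that $M$ executes, and for such a word $[u]$ is the configuration reached.

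## 3. The net

The net $A_M$ has alphabet $\Delta\cup\{\#\}$. Its states are the six forms in $F$ and an initial state $\mathsf{idle}$. All states are accepting. For $a\in\Delta$ and $f\in F$, the transitions are:

| name | transitions |
|---|---|
| track | $f\xrightarrow{a,\;f[a]}f$ |
| challenge | $f\xrightarrow{a,\;-k}\mathsf{idle}$, if $f<k$ is a guard of $a$ |
| wait | $\mathsf{idle}\xrightarrow{a,\;0}\mathsf{idle}$ |
| restart | $\mathsf{idle}\xrightarrow{\#,\;0}f$ and $p\xrightarrow{\#,\;0}f$ |

The net may also decline part of a gain: each transition of weight $e>0$ has parallel *copies* of weights $0,\dots,e-1$.

A *block* is a word $u\#$ with $u\in\Delta^*$. Ignoring copies, the paths that read $u\#$ from a state $f\in F$ are exactly the following.

**(i)** Track along a prefix $v$ of $u$, challenge a guard $f<k$ of the next letter of $u$, wait, and restart. The weight is $f[v]-k$.

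**(ii)** If $f=p$, track along all of $u$ and restart. The weight is $p[u]$.

In both cases the restart can lead to any state of $F$. A path of type (i) has nonnegative weight exactly when the challenged guard fails.

## 4. Proof of the theorem

**Lemma.**

**(a)** *If $M$ accepts, then for every $c$ some word has no run of $A_M$ from $c$.*

**(b)** *If $M$ rejects, then there is a $b$ such that every word has a $b$-bounded run of $A_M$ from $b$.*

*Proof of (a).* Let $u$ be the full sequence of rules that $M$ executes, and consider the block $u\#$. Paths of type (i) have negative weight, because $u$ is legal. Paths of type (ii) have weight $p[u]=-1$. Using copies only lowers these weights. Every $\#$ leads into $F$, so every path reading $\#(u\#)^{c+1}$ has weight at most $-(c+1)$. No such path is a run from $c$. ∎

*Proof of (b).* Suppose $M$ rejects after $n$ steps, so that legal words have length at most $n$. Let $W$ be the largest absolute weight in $A_M$, and put $b=2(n+1)W$.

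Every block $u\#$ can be read from some state of $F$ by a path that has nonnegative weight and at most $n+1$ steps of nonzero weight:

* If $u$ is legal, use (ii). Here $|u|\le n$, and $p[u]\ge0$ because $M$ never reaches line $-1$.
* Otherwise, let $v$ be the longest legal prefix of $u$, so $|v|\le n$. Some guard of the next letter fails at $[v]$. Use (i) with that guard.

Now take any word $w$ and split $w\#$ into blocks. Read the first block by waiting in $\mathsf{idle}$ and restarting, which uses only zero weights. Read the other blocks by the paths just chosen, directing each restart to the state where the next path begins. Any contiguous segment of the resulting path consists of whole blocks, each of weight at least $0$, and at most two partial blocks, each of weight at least $-(n+1)W$. So every segment has weight at least $-b$.

Follow this path from counter value $b$. Whenever a step would take the counter above $b$, use instead the copy that takes it exactly to $b$. The counter then never exceeds $b$. At any moment it equals $b$ plus the weight of the segment traversed since it last equalled $b$, and that segment uses no copies. So the counter is never negative. Dropping the final step gives the required run on $w$. ∎

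*Proof of the theorem.* The net $A_M$ is computable from $M$. By the lemma, it is initial-value universal if $M$ rejects, and is not if $M$ accepts. By the Fact, initial-value universality is undecidable.

Let $-A_M$ be $A_M$ with all weights negated. For every $b$, replacing each counter value $c$ by $b-c$ is a bijection between the $b$-bounded runs of $-A_M$ from $0$ and the $b$-bounded runs of $A_M$ from $b$. It preserves the word read. By the lemma, $-A_M$ is therefore bounded universal from $0$ if $M$ rejects, and is not if $M$ accepts. By the Fact, bounded universality is undecidable. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

**Unit weights.** *Both problems are also undecidable for nets with weights in $\{-1,0,1\}$ and all states accepting, when the number of states is unrestricted.*

Replace the coordinate $p$ by one coordinate $z_i$ for each line $i\ne0$, equal to $1$ at line $i$ and to $0$ elsewhere. Put $s=\sum_{i\neq 0} z_i$ and

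$$F=\{x,-x,y,-y,s\}\cup\{-z_i: i\neq0\}.$$

The guard for being at line $i\neq0$ is $-z_i<0$, and the guard for line $0$ is $s<1$. The initial configuration is still zero, and each rule still adds a fixed vector.

In the restart transitions and in (ii), replace $p$ by $-z_{-1}$. This form equals $-1$ at line $-1$ and is nonnegative at all other lines, which is all the lemma used about $p$. So the proof applies unchanged. Each rule now changes each form by at most $1$, and each guard has $k\in\{0,1\}$, so all weights lie in $\{-1,0,1\}$.

**Many-one completeness.** *Both problems are $\Sigma^0_1$-complete, already for seven states.*

Both are recursively enumerable. Universality from a fixed $c$ is decidable [7], and for fixed $b$ the question is universality of a finite automaton.

Hardness follows by the standard argument for effectively inseparable sets [10]. For either problem, let $S$ be the set of machines that our reduction maps to positive instances. Then $S$ is recursively enumerable and contains every rejecting machine and no accepting one.

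Given a Turing machine $T$, Kleene's recursion theorem and Minsky's simulation effectively yield a machine $M$ that runs $T$ and enumerates $S$ in parallel. It rejects if $T$ halts first, and accepts if it finds itself in $S$ first. The latter cannot happen, since $S$ contains no accepting machine. So if $T$ halts, then $M$ rejects and $M\in S$. If $T$ does not halt, then $M\notin S$, since otherwise $M$ would accept.

**Max-plus automata.** View $A_M$ as a max-plus automaton, so that the value of a word is the largest weight of a path reading it from $\mathsf{idle}$. If $M$ accepts with computation $u$, then $\#u\#$ has value $-1$.

If $M$ rejects, every word has value at least $0$. A word without $\#$ is read in $\mathsf{idle}$. For any other word, read the complete blocks as in (b). Then track the remaining suffix in $x$ or in $-x$, whichever gives a nonnegative weight.

Hence it is undecidable whether a seven-state max-plus automaton is nonnegative on all words, when the alphabet is part of the input. For comparison, this problem is undecidable with 553 states over a fixed six-letter alphabet [5], and decidable with two states [9].
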